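\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of weak stability for a cross-diffusion model of rival gangs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the weak-stability theorem of Barbaro, Rodr\'iguez,
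Yolda\c{s} and Zamponi for a cross-diffusion system with nonconvex energy. The
proof rests on one observation: the energy dissipation bounds the gradient of an
injective function of the two densities. The theorems of Rellich and
Arzel\`a--Ascoli then take the place of compensated compactness, and the
nondegeneracy assumption of the original result can be dropped. The same
observation shows that steady states are constant and, for solutions with
nonincreasing energy, gives the long-time convergence theorem of those authors.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho_A=\dv(\nabla\rho_A+\rho_A\nabla\rho_B),\\
\partial_t\rho_B=\dv(\nabla\rho_B+\rho_B\nabla\rho_A),
\end{cases}
\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
for a pair $\rho=(\rho_A,\rho_B)$ of nonnegative densities, with
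\begin{equation}\label{data}
\rho(0)=\rho^{in}\quad\text{in }\Omega,\qquad
\partial_\nu\rho_A=\partial_\nu\rho_B=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $\Omega\subset\R^2$ is open and bounded, with Lipschitz boundary. Alsenafi
and Barbaro \cite{AB} modeled two gangs, each of which avoids the graffiti of the
other. Barbaro, Rodr\'iguez, Yolda\c{s} and Zamponi \cite{BRYZ} obtained
\eqref{sys} from that model by letting the graffiti adjust instantaneously. The
physical parameters have been removed by scaling.

Cross-diffusion models of segregation go back to Shigesada, Kawasaki and Teramoto
\cite{SKT}, and they are usually analyzed through a convex entropy \cite{J}. That
approach is not available here. The diffusion matrix has eigenvalues
$1\pm\sqrt{\rho_A\rho_B}$, so parabolicity is lost on the hyperbola
$\rho_A\rho_B=1$ and beyond it. Global solutions have been constructed for
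related systems: by Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} for the
gradient flow of the convexified energy, and by Fuest and Heydari \cite{FH} for
the model of \cite{AB} with bounded graffiti production.

For \eqref{sys} itself, the main result of \cite{BRYZ} is weak stability
\cite[Lemma 3.4]{BRYZ}: a sequence of nondegenerate weak solutions has a
subsequence that converges strongly to a weak solution. The proof there, the only
one we know, treats in turn the sum of the densities, their product, and the sign
of their difference. It uses an $H^{-1}$ estimate, three applications of the
Div-Curl Lemma with truncations, and a countable family of cutoffs away from the
hyperbola.

We replace these steps by a single one. We write down a bounded, continuous,
\emph{injective} map $\Theta:\R^2_+\to\R^4$ such that
\begin{equation}\label{idea}
\nabla\Theta(\rho)=L(\rho)\zeta ,
\end{equation}
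where $4|\zeta|^2$ is the dissipation density and the matrix $L$ is bounded,
continuous and of full rank, also on the hyperbola. Since $\Theta$ is injective,
Rellich's theorem applied to $\Theta(\rho)$ gives compactness of $\rho$. Since
\eqref{idea} is linear in $\zeta$, it passes to the limit and identifies the
limiting fluxes. This proves weak stability for arbitrary sequences of weak
solutions (Theorem~\ref{thm:stab}).

The quantities from which $\Theta$ is built all occur in \cite{BRYZ}, as does the
monotonicity along the hyperbola used in Lemma~\ref{lem:theta}. Our contribution
is to combine them into one map satisfying \eqref{idea}, before any limit is
taken. Deriving compactness from a gradient bound on a nonlinear function of the
unknown is a classical idea; see Dubinski\u{\i} \cite{Du}, Maitre \cite{Ma} and
Moussa \cite{Mo}. Our treatment of the time variable is an elementary case of the
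criterion of Rossi and Savar\'e \cite{RS}, whose use for cross-diffusion is
reviewed in \cite{DJ}. We give the argument in full and use no result of
\cite{BRYZ}.

The map $\Theta$ also gives short proofs of the results on steady states and
long-time behavior, \cite[Proposition 4.2 and Theorem 5.1]{BRYZ}. The second
needs a qualification. Its original proof uses that the energy is nonincreasing,
whereas the definition of weak solution contains the energy inequality only from
the initial time. We have not deduced monotonicity from the definition. We
therefore state it as a hypothesis where it is used, and without it we prove
convergence outside a set of times of arbitrarily small measure.

Section~\ref{S:energy} introduces $\Theta$ and proves compactness at a fixed
time. Section~\ref{S:weak} contains the definition of weak solution and the
stability theorem. Sections~\ref{S:ss} and~\ref{S:long} treat stationary states
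and long-time behavior.

\section{Energy functional and a-priori estimates}\label{S:energy}

We write $\R_+=[0,\infty)$ and $\Omega_T=\Omega\times(0,T)$, and $\|\cdot\|_q$
denotes the norm of $L^q(\Omega)$.

\subsection{The energy and its dissipation}

The energy of \eqref{sys} is
\[
\en[\rho]=\int_\Omega h(\rho)\dx,\qquad
h(\rho)=\rho_A\log\rho_A-\rho_A+\rho_B\log\rho_B-\rho_B+\rho_A\rho_B .
\]
Note that $\rho_A\rho_B-2\le h(\rho)\le C(1+|\rho|^2)$. We always assume
$\en[\rho^{in}]<\infty$, which holds if $\rho^{in}\in L^2(\Omega)$. Put
\begin{gather*}
a=\sqrt{\rho_A},\qquad b=\sqrt{\rho_B},\qquad s=a+b,\qquad w=a-b,\\
p=ab=\frac{s^2-w^2}{4},\qquad m=\log\frac{\rho_A}{\rho_B}+\rho_B-\rho_A .
\end{gather*}
We use $(s,w)$ as coordinates on the quadrant $\R^2_+$. Smoothness of a function
on the quadrant refers to these coordinates, and the subscripts $s,w$ denote
partial derivatives. Thus
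\begin{equation}\label{partials}
p_s=\frac s2,\qquad p_w=-\frac w2,\qquad
m_s=-\frac{w(1+p)}{p},\qquad m_w=\frac{s(1-p)}{p}.
\end{equation}

For a smooth positive solution, set $\zeta_A=\nabla a+p\nabla b$ and
$\zeta_B=\nabla b+p\nabla a$. The fluxes in \eqref{sys} are $2a\zeta_A$ and
$2b\zeta_B$, and the energy decays at the rate $4\|\zeta\|_2^2$, where
$\zeta=(\zeta_A,\zeta_B)$. With $\zeta_\pm=\zeta_A\pm\zeta_B$, the definition of
$\zeta$ reads
\begin{equation}\label{zeta}
\zeta_+=(1+p)\nabla s,\qquad \zeta_-=(1-p)\nabla w .
\end{equation}
The dissipation therefore controls $\nabla s$ everywhere, but it controls
$\nabla w$ only away from $\{p=1\}$.

\subsection{An injective map controlled by the dissipation}

Let $\Psi_0(r)=(1-r)/(1+r)$, and fix $\Phi_0\in C_c^\infty((0,\infty))$ equal to
$1$ near $r=1$. Define
\[
G_0=(1-p)\Psi_0(p)=\frac{(1-p)^2}{1+p},\qquad
\Theta=e^{-s}\bigl(1,\ G_0,\ G_0w,\ \Phi_0(p)\,m\bigr).
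\]

\begin{lem}\label{lem:theta}
The map $\Theta:\R^2_+\to\R^4$ is bounded, $C^1$ and injective. The $4\times2$
matrix
\[
L=\Bigl(\frac{\Theta_s}{1+p},\ \frac{\Theta_w}{1-p}\Bigr)
\]
extends to a bounded continuous function on $\R^2_+$, of rank $2$ at every point.
\end{lem}

\begin{proof}
The component $\Theta_1$ determines $s$. If $\Theta_2\ne0$, then
$w=\Theta_3/\Theta_2$. If $\Theta_2=0$, then $b=1/a$ and
$e^s\Theta_4=4\log a+a^{-2}-a^2$. This function of $a$ has derivative
$-2(a^2-1)^2/a^3$, so it is strictly decreasing and determines $a$. Hence
$\Theta$ is injective.

Let $K=e^s\Theta_w/(1-p)$. It extends continuously across $\{p=1\}$, because
$G_0$ has a double zero at $p=1$, $\Phi_0'$ vanishes near $1$, and
$m_w/(1-p)=s/p$. Where $p$ lies in the support of $\Phi_0$ we have $a,b\ge c/s$
with $c>0$. So the entries of $e^s\Theta$ and $e^sL$ grow at most polynomially in
$s$, and $\Theta$ and $L$ are bounded.

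The first row of $L$ is $(-e^{-s}/(1+p),\,0)$, so $L$ has rank $2$ wherever
$K\neq0$. If $p\ne1$, then $K_3-wK_2=\Psi_0(p)\ne0$. If $p=1$, then $K_4=s\ge2$.
\end{proof}

We abbreviate $L(\rho)\binom{\zeta_+}{\zeta_-}$ to $L(\rho)\zeta$.

\begin{dfn}
A pair $(\rho,\zeta)\in L^1(\Omega;\R^2_+)\times L^2(\Omega;\R^2\times\R^2)$ is
\emph{admissible} if $s$ and $\Theta(\rho)$ belong to $H^1(\Omega)$ and
\eqref{idea} holds a.e.
\end{dfn}

We do not assume that $w$ has a weak gradient, so we read \eqref{zeta} with
approximate gradients. We need three standard facts about them
\cite[Section 6.1.3]{EG}. A function in $W^{1,1}_\loc$ is approximately
differentiable a.e., and its approximate gradient equals its weak gradient. The
chain rule for $C^1$ maps holds at every point of approximate differentiability.
Finally, by Lebesgue's density theorem, if two measurable functions agree on a
measurable set $E$ and one is approximately differentiable a.e.\ in $E$, then so
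is the other, with the same gradient.

\begin{lem}\label{lem:approx}
If $\Theta(\rho)\in W^{1,1}_\loc(\Omega)$, then $s$ and $w$ are approximately
differentiable a.e., and \eqref{idea} is equivalent to \eqref{zeta}.
\end{lem}

\begin{proof}
We have $s=-\log\Theta_1$. Moreover, $w=\Theta_3/\Theta_2$ on $\{p\ne1\}$,
$w=\pm\sqrt{s^2-4}$ on $\{p=1,\ \pm w>0\}$, and $w=0$ on the rest of $\Omega$.
This proves the first claim. The chain rule now gives
$\nabla\Theta(\rho)=L(\rho)\binom{(1+p)\nabla s}{(1-p)\nabla w}$, and $L$ has
rank $2$.
\end{proof}

\begin{lem}[compactness at a fixed time]\label{lem:comp}
Let $(\rho^k,\zeta^k)$ be admissible pairs with $\|\rho^k\|_1+\|\zeta^k\|_2$
bounded. Then $\rho^k$ is bounded in $L^q(\Omega)$ for every $q<\infty$, and a
subsequence converges in all these spaces. If $\Omega$ is connected and
$\|\zeta^k\|_2\to0$, the limit is constant.
\end{lem}

\begin{proof}
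By \eqref{zeta}, $s^k$ is bounded in $H^1(\Omega)$, and hence in every
$L^q(\Omega)$. By \eqref{idea}, $\Theta(\rho^k)$ is bounded in $H^1(\Omega)$.
Rellich's theorem gives a subsequence along which $s^k$ and $\Theta(\rho^k)$
converge a.e. At a point $x$ where both converge, $\rho^k(x)$ is bounded, and all
its cluster points have the same image under $\Theta$. By injectivity,
$\rho^k(x)$ converges to some $\rho(x)$. Vitali's theorem gives convergence in
every $L^q(\Omega)$. If $\|\zeta^k\|_2\to0$, then $\nabla\Theta(\rho)=0$. On a
connected set this makes $\Theta(\rho)$ constant, and therefore also $\rho$.
\end{proof}

\section{Weak solutions and their stability}\label{S:weak}

\subsection{Weak solutions}

We recall \cite[Definition 3.2]{BRYZ} in our notation. It involves the following
classes, in which $C$ may depend on the function:
\begin{align*}
X&=\{f=f(a,b)\in C^1(\R^2_+):\ |f|\le C(1+s)^2,\ |Df|\le C|1-p|\},\\
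Y&=\{\Psi\in C^1(\R_+):\ |\Psi(r)|\le C\min\{|r-1|,1\},\ |\Psi'(r)|\le C\},\\
Z&=\{\Phi\in C^1(\R_+):\ |\Phi(r)|\le Cr,\ |\Phi'(r)|\le C\min\{r,|r-1|,1\}\}.
\end{align*}
Note that $\Psi_0\in Y$ and $\Phi_0\in Z$. We put $G_\Psi=(1-p)\Psi(p)$ and
$V=W^{1,4}(\Omega)$.

\begin{dfn}[weak solution]\label{def:weak}
A measurable map $\rho:\Omega\times(0,\infty)\to\R^2_+$ is a weak solution of
\eqref{sys}--\eqref{data} if there is a field $\zeta=(\zeta_A,\zeta_B)$ such
that, for every $T>0$, we have $\zeta\in L^2(\Omega_T)$ and the following hold,
with $i\in\{A,B\}$.
\begin{enumerate}[label=(\roman*)]
\item $\rho_i$ and $\rho_A\rho_B$ lie in $L^\infty(0,T;L^1(\Omega))$,
$\partial_t\rho_i\in L^{4/3}(0,T;V')$, and $(1+p)\nabla s\in L^2(\Omega_T)$. The
functions $s$ and $f(a,b)$, for every $f\in X$, lie in $L^2(0,T;H^1(\Omega))$.
\item $\rho(t)\to\rho^{in}$ in $V'$ as $t\to0$, and for all $\phi\in L^4(0,T;V)$,
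\[
\int_0^T\langle\partial_t\rho_i,\phi\rangle\dt
+2\int_{\Omega_T}\sqrt{\rho_i}\,\zeta_i\cdot\nabla\phi\dx\dt=0 .
\]
\item For all $\Psi\in Y$ and $\Phi\in Z$,
\begin{align}
\zeta_A+\zeta_B&=(1+p)\nabla s,\label{R1}\\
\Psi(p)(\zeta_A-\zeta_B)&=\nabla(G_\Psi w)-w\nabla G_\Psi,\label{R2}\\
2\Phi(p)\Bigl(\frac{\zeta_A}{a}-\frac{\zeta_B}{b}\Bigr)
&=\nabla\bigl(\Phi(p)m\bigr)-\frac{m\,\Phi'(p)}{2(p-1)}\nabla(p-1)^2.\label{R3}
\end{align}
\item $\int_\Omega\rho_i(T)\dx=\int_\Omega\rho_i^{in}\dx$ and
$\en[\rho(T)]+4\int_0^T\|\zeta\|_2^2\dt\le\en[\rho^{in}]$.
\end{enumerate}
\end{dfn}

\begin{remark}[how (iii) is read]
The expressions $\Phi(p)/a$, $\Phi(p)/b$, $\Phi(p)m$ and $\Phi'(p)m$ are extended
by their limit $0$ where $p=0$, and the last term of \eqref{R3} is $0$ where
$p=1$. In \cite{BRYZ}, \eqref{R2} and \eqref{R3} are integrated against test
functions in $C^1_c(\Omega_T)$. The energy estimates do not bound the last term
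of \eqref{R3} in $L^1(\Omega_T)$, so we take the $x$-integral first. In other
words, each identity holds in $\mathcal D'(\Omega)$ for a.e.\ $t$.
\end{remark}

Let $\cF$ be the family of functions on the quadrant formed by
\[
f\in X,\qquad (p-1)^2,\qquad G_\Psi,\ G_\Psi w\ \ (\Psi\in Y),\qquad
\Phi(p)m\ \ (\Phi\in Z).
\]
Every weak solution satisfies
\begin{equation}\label{wd}
\text{for each }F\in\cF:\qquad
F(\rho(t))\in W^{1,1}_\loc(\Omega)\quad\text{for a.e.\ }t.
\end{equation}
For the first three types this follows from (i), since $(1+s)^{-2}(p-1)^2$ and
$(1+s)^{-2}G_\Psi$ belong to $X$. For the last two it follows from \eqref{R2} and
\eqref{R3}.

Each $F\in\cF$ is $C^1$ on the closed quadrant and satisfies, for some $C$ and
$N$,
\begin{equation}\label{growth}
|F|+|F_s|\le C(1+s)^N,\qquad |F_w|\le C(1+s)^N|1-p| .
\end{equation}
This is immediate for $f$ and $(p-1)^2$. For $G_\Psi$ and $G_\Psi w$, use
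$|G_\Psi|+|\mathrm{d}G_\Psi/\mathrm{d}p|\le C|1-p|$. For $\Phi(p)m$, use
\eqref{partials} together with
\[
|\Phi(p)|\le C\min\{p,p^2\},\qquad |\Phi'(p)|\le Cp|1-p|,\qquad
p|m|\le C(1+s)^4 .
\]
Since $pm\to0$ as $p\to0$ with $s$ bounded, $\Phi(p)m$ and its first derivatives
extend continuously by $0$ to $\{p=0\}$.

The next lemma reduces the infinitely many identities in (iii) to \eqref{idea}.

\begin{lem}\label{lem:equiv}
Suppose that $s\in L^2(0,T;H^1(\Omega))$, $\zeta\in L^2(\Omega_T)$ and \eqref{wd}
holds. Then \textup{(iii)} holds if and only if $(\rho(t),\zeta(t))$ is
admissible for a.e.\ $t$.
\end{lem}

\begin{proof}
We work at a.e.\ fixed time. Each component of $\Theta(\rho)$ is the product of
$e^{-s}\in H^1\cap L^\infty$ and a function in $W^{1,1}_\loc\cap L^2$. Hence
$\Theta(\rho)\in W^{1,1}_\loc$, and Lemma~\ref{lem:approx} applies. Using
approximate gradients, set
\[
\delta_A=\zeta_A-\nabla a-p\nabla b,\qquad \delta_B=\zeta_B-\nabla b-p\nabla a .
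\]
By Lemma~\ref{lem:approx} and the boundedness of $L$, the pair is admissible
exactly when $\delta_A=\delta_B=0$. Where $p>0$ we have
$\nabla m=\frac2a(\nabla a+p\nabla b)-\frac2b(\nabla b+p\nabla a)$. So the
product rule turns \eqref{R1}--\eqref{R3} into
\[
\delta_A+\delta_B=0,\qquad \Psi(p)(\delta_A-\delta_B)=0,\qquad
\Phi(p)\Bigl(\frac{\delta_A}{a}-\frac{\delta_B}{b}\Bigr)=0 .
\]
These equations hold if $\delta_A=\delta_B=0$. Conversely, the first two, with
$\Psi=\Psi_0$, give $\delta_A=\delta_B=0$ on $\{p\ne1\}$. The first and third,
with $\Phi=\Phi_0$, give the same on $\{p=1\}$.
\end{proof}

\subsection{Weak stability analysis}

\begin{thm}[weak stability]\label{thm:stab}
Let $\rho^{in}\in L^2(\Omega;\R^2_+)$, or more generally let
$\en[\rho^{in}]<\infty$. Let $\rho^n$ be weak solutions of
\eqref{sys}--\eqref{data} with initial datum $\rho^{in}$. Then a subsequence
converges strongly in $L^1(\Omega_T)$, for every $T>0$, to a weak solution with
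the same initial datum.
\end{thm}

\begin{remark}
This is \cite[Lemma 3.4]{BRYZ} without the additional hypothesis
$\sqrt{\rho_A^n},\sqrt{\rho_B^n}\in L^2(0,T;H^1(\Omega))$ made there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:equiv}, $(\rho^n(t),\zeta^n(t))$ is admissible for a.e.\ $t$.
We do not relabel subsequences, and a diagonal argument makes them independent
of $T$.

\medskip\noindent
\textbf{Step 1: uniform bounds.}
Put $M_0=\int_\Omega(\rho_A^{in}+\rho_B^{in})\dx$ and
$E=\en[\rho^{in}]+2|\Omega|$. By (iv),
\begin{equation}\label{bounds}
\|\rho^n(t)\|_1\le M_0,\qquad 4\int_0^\infty\|\zeta^n\|_2^2\dt\le E .
\end{equation}
With \eqref{R1}, this bounds $s^n$ in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$. The two-dimensional
inequality $\|u\|_4^4\le C\|u\|_2^2\|u\|_{H^1}^2$ then bounds $s^n$ in
$L^4(\Omega_T)$. Hence $\sqrt{\rho_i^n}\,\zeta_i^n$ is bounded in
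$L^{4/3}(\Omega_T)$, and $\partial_t\rho^n$ is bounded in $L^{4/3}(0,T;V')$.

The embedding $V\subset C(\overline\Omega)$ is compact, and therefore so is
$L^1(\Omega)\subset V'$. By the Arzel\`a--Ascoli theorem, we may assume that the
$V'$-continuous representatives of $\rho^n$, which all start from $\rho^{in}$,
converge in $C([0,T];V')$.

\medskip\noindent
\textbf{Step 2: strong convergence of $\rho^n$.}
Let $\mathcal K_M$ be the set of densities $u$ with $\|u\|_1\le M_0$ that belong
to an admissible pair $(u,\zeta)$ with $\|\zeta\|_2\le M$. By
Lemma~\ref{lem:comp}, $\mathcal K_M$ is relatively compact in $L^1(\Omega)$.
Consequently, for every $\eps>0$ there is a constant $C_{\eps,M}$ such that
\[
\|u-v\|_1\le\eps+C_{\eps,M}\|u-v\|_{V'}\qquad\text{for all }u,v\in\mathcal K_M .
\]
Otherwise, two sequences in $\mathcal K_M$ would converge in $L^1(\Omega)$ to
distinct limits that coincide in $V'$.

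By \eqref{bounds}, $\rho^n(t)\in\mathcal K_M$ outside a set of times of measure
at most $E/(4M^2)$. Therefore
\[
\limsup_{n,k\to\infty}\int_0^T\|\rho^n-\rho^k\|_1\dt\le\eps T+\frac{M_0E}{M^2}.
\]
As $\eps$ and $M$ are arbitrary, $\rho^n$ converges in $L^1(\Omega_T)$ to some
$\rho$. We may also assume that $\rho^n\to\rho$ a.e., that $\rho^n(t)\to\rho(t)$
in $L^1(\Omega)$ for a.e.\ $t$, and that $\zeta^n\rightharpoonup\zeta$ in
$L^2(\Omega_T)$. The bounds of Step~1 on $s^n$ and $\partial_t\rho^n$ pass to the
limit.

\medskip\noindent
\textbf{Step 3: the equations and the fluxes.}
Since $\sqrt{\rho_i^n}\to\sqrt{\rho_i}$ in $L^2(\Omega_T)$, the products
$\sqrt{\rho_i^n}\,\zeta_i^n$ converge to $\sqrt{\rho_i}\,\zeta_i$ weakly in
$L^1(\Omega_T)$. By Step~1 they also converge weakly in $L^{4/3}(\Omega_T)$.
Together with the convergence in $C([0,T];V')$, this gives (ii).

The functions $\Theta(\rho^n)$ and $L(\rho^n)$ are uniformly bounded and converge
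a.e. We can therefore pass to the limit in
$\nabla\Theta(\rho^n)=L(\rho^n)\zeta^n$, and we obtain
$\nabla\Theta(\rho)=L(\rho)\zeta$. Thus $(\rho(t),\zeta(t))$ is admissible for
a.e.\ $t$.

Fix $F\in\cF$. By Fatou's lemma, for a.e.\ $t$ there is a subsequence, depending
on $t$, along which $\|\zeta^n(t)\|_2$ is bounded. Along it, $s^n(t)$ is bounded
in every $L^q(\Omega)$ by Lemma~\ref{lem:comp}. By \eqref{wd} for $\rho^n$, the
chain rule, \eqref{zeta} and \eqref{growth}, the weak gradient satisfies
\[
|\nabla F(\rho^n(t))|\le C(1+s^n(t))^N|\zeta^n(t)| .
\]
So $F(\rho^n(t))$ is bounded in $W^{1,3/2}(\Omega)$ along the subsequence. It
converges in measure to $F(\rho(t))$, which therefore lies in
$W^{1,3/2}(\Omega)$. Hence $\rho$ satisfies \eqref{wd}, and
Lemma~\ref{lem:equiv} gives (iii).

For $f\in X$ we now have $|\nabla f(a,b)|\le C|\zeta|$ by \eqref{zeta}, and
$|f(a,b)|\le C(1+s)^2\in L^2(\Omega_T)$. Thus $f(a,b)\in L^2(0,T;H^1(\Omega))$.
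Also, $(1+p)\nabla s=\zeta_+\in L^2(\Omega_T)$.

\medskip\noindent
\textbf{Step 4: mass and energy.}
Call a time $t$ good if $\rho^n(t)\to\rho(t)$ in $L^1(\Omega)$ and $\rho(t)$
agrees with the $V'$-continuous representative of $\rho$. Almost every time is
good. At a good time the masses converge, and the energy inequality follows from
Fatou's lemma (recall $h\ge-2$) and the weak lower semicontinuity of the $L^2$
norm. Since $\rho_A\rho_B\le h+2$, this also completes the proof of (i).

So far $\rho$ is determined only up to a null set. At each remaining time $t$,
set $\rho(t)=\rho(t')$ for some good $t'\in(t,2t)$. This representative satisfies
(iv) at every time and still attains the initial datum.
\end{proof}

\section{Stationary states}\label{S:ss}

From now on $\Omega$ is connected.

\begin{prp}
A weak solution that does not depend on time is constant in $\Omega$.
\end{prp}

\begin{proof}
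Such a solution equals $\rho^{in}$, so (iv) forces $\zeta=0$. By
Lemma~\ref{lem:equiv}, $\nabla\Theta(\rho)=0$, and $\Theta$ is injective.
\end{proof}

\section{Long-time behavior}\label{S:long}

Let $\rho^\infty=|\Omega|^{-1}\int_\Omega\rho^{in}\dx$, and suppose that both of
its components are positive. The relative energy is
\[
\en(\rho\mid\rho^\infty)=\int_\Omega h^*(\rho)\dx,\qquad
h^*(\rho)=h(\rho)-h(\rho^\infty)-Dh(\rho^\infty)\cdot(\rho-\rho^\infty).
\]
Along a weak solution it equals $\en[\rho(t)]-\en[\rho^\infty]$, by conservation
of mass.

\begin{thm}[convergence to the constant state]\label{thm:long}
Let $\rho$ be a weak solution of \eqref{sys}--\eqref{data}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a set $\mathcal N\subset(0,\infty)$ of arbitrarily small measure
such that, as $t\to\infty$ outside $\mathcal N$, we have
$\rho(t)\to\rho^\infty$ in $L^q(\Omega)$ for every $q<\infty$, and
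$\en(\rho(t)\mid\rho^\infty)\to0$.
\item Suppose that $t\mapsto\en[\rho(t)]$ is nonincreasing. Then
$\en(\rho(t)\mid\rho^\infty)\to0$ as $t\to\infty$. If moreover
$\rho_A^\infty\le1$ and $\rho_B^\infty\le1$, then $\rho(t)\to\rho^\infty$ in
$L^1(\Omega)$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (b) is \cite[Theorem 5.1]{BRYZ}, with the monotonicity that is invoked at
the end of Step~1 of its proof written as a hypothesis.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
\textbf{Step 1: convergence of the energy.}
By (iv), $D(t)=\|\zeta(t)\|_2^2$ is integrable on $(0,\infty)$. Given $\eps>0$,
choose $T_j$ with $\int_{T_j}^\infty D\dt\le\eps4^{-j}$. Let $\mathcal N$ be the
union of the sets $\{t>T_j:D(t)>2^{-j}\}$, $j\ge1$, and of the null set of times
at which $(\rho(t),\zeta(t))$ is not admissible. Then $|\mathcal N|\le\eps$, and
$D(t)\to0$ as $t\to\infty$ outside $\mathcal N$.

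By Lemma~\ref{lem:comp}, every sequence $t_k\to\infty$ outside $\mathcal N$ has a
subsequence along which $\rho(t_k)$ converges to a constant in every
$L^q(\Omega)$. Conservation of mass identifies the constant as $\rho^\infty$.
Since $h$ is continuous and has at most quadratic growth,
$\en[\rho(t_k)]\to\en[\rho^\infty]$. This proves (a). A monotone function that
converges along one sequence $t_k\to\infty$ converges as $t\to\infty$, so the
first claim in (b) follows.

\medskip\noindent
\textbf{Step 2: convergence of the densities.}
Let $u=\rho_A/\rho_A^\infty$, $v=\rho_B/\rho_B^\infty$ and
$\varphi(r)=r\log r-r+1\ge0$. If $\rho_A^\infty,\rho_B^\infty\le1$, then
\begin{align*}
h^*(\rho)&=\rho_A^\infty\varphi(u)+\rho_B^\infty\varphi(v)
+\rho_A^\infty\rho_B^\infty(u-1)(v-1)\\
&\ge\rho_A^\infty\rho_B^\infty\bigl[\varphi(u)+\varphi(v)+(u-1)(v-1)\bigr].
\end{align*}
The bracket is convex in $v$ and is smallest at $v=e^{1-u}$, where it equals
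\[
g(u)=u\log u-2u+3-e^{1-u}.
\]
We have $g(1)=g'(1)=0$, and $g''(u)=1/u-e^{1-u}>0$ for $u\ne1$. By convexity, for
every $\eps>0$ there is $C_\eps$ such that $|u-1|\le\eps+C_\eps g(u)$ for all
$u\ge0$. Hence
\[
\|u(t)-1\|_1\le\eps|\Omega|
+\frac{C_\eps}{\rho_A^\infty\rho_B^\infty}\,\en(\rho(t)\mid\rho^\infty),
\]
and by symmetry the same bound holds for $v$. Letting $t\to\infty$ and then
$\eps\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Alsenafi and A.~B.~T. Barbaro, A convection--diffusion model for
gang territoriality, \emph{Physica A} 510 (2018), 765--786.

\bibitem{BRYZ} A.~B.~T. Barbaro, N.~Rodr\'iguez, H.~Yolda\c{s} and N.~Zamponi,
Analysis of a cross-diffusion model for rival gangs interaction in a city,
\emph{Commun. Math. Sci.} 19 (2021), 2139--2175; arXiv:2009.04189.

\bibitem{Du} Yu.~A. Dubinski\u{\i}, Weak convergence for nonlinear elliptic and
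parabolic equations, \emph{Mat. Sb.} 67(109) (1965), 609--642.

\bibitem{DSY} R.~Ducasse, F.~Santambrogio and H.~Yolda\c{s}, A cross-diffusion
system obtained via (convex) relaxation in the JKO scheme, \emph{Calc. Var.
Partial Differential Equations} 62 (2023); arXiv:2111.13764.

\bibitem{DJ} M.~Dus and A.~J\"ungel, A review of compactness methods for
cross-diffusion systems seen as Wasserstein gradient flows, arXiv:2604.01819
(2026).

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{FH} M.~Fuest and S.~Heydari, A cross-diffusion system modelling rivaling
gangs: global existence of bounded solutions and FCT stabilization for numerical
simulation, arXiv:2312.08147 (2023).

\bibitem{J} A.~J\"ungel, The boundedness-by-entropy method for cross-diffusion
systems, \emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{Ma} E.~Maitre, On a nonlinear compactness lemma in $L^p(0,T;B)$,
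\emph{Int. J. Math. Math. Sci.} 2003, no.~27, 1725--1730.

\bibitem{Mo} A.~Moussa, Some variants of the classical Aubin--Lions lemma,
\emph{J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{RS} R.~Rossi and G.~Savar\'e, Tightness, integral equicontinuity and
compactness for evolution problems in Banach spaces, \emph{Ann. Sc. Norm. Super.
Pisa Cl. Sci.} (5) 2 (2003), 395--431.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki and E.~Teramoto, Spatial segregation of
interacting species, \emph{J. Theoret. Biol.} 79 (1979), 83--99.

\end{thebibliography}

\end{document}
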